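\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\m{\mathfrak m}
\def\T{\mathcal T}
\def\A{\mathcal A}
\def\Hd{\mathcal H}
\def\la{\langle}
\def\ra{\rangle}
\def\WC{W^{1,2}_C}
\def\HC{H^{1,2}_C}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\title{\bf Weak and strong Sobolev vector fields on non-collapsed RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the $H=W$ problem for vector fields on non-collapsed ${\rm RCD}(K,N)$ spaces. A square integrable vector field with weak covariant derivative in $L^2$ is a Sobolev limit of test vector fields if and only if it has a divergence in $L^2$. This condition is automatic when the space has no boundary, for instance when it is a non-collapsed Ricci limit space. In that case Gigli's spaces satisfy $\HC=\WC$ and $H^{2,2}=W^{2,2}$. We need no capacity bound for the set where the gradients of test functions fail to span the tangent space. Instead, a commutator identity shows that a Sobolev field with $L^2$ divergence cannot point in a direction which is lost on that set.
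\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 53C23, 46E36, 31C15

\section{Introduction}

Let $(X,d,\m)$ be a non-collapsed ${\rm RCD}(K,N)$ space \cite{DPG}, that is, an ${\rm RCD}(K,N)$ space whose reference measure is the Hausdorff measure $\Hd^N$. We assume $N\ge2$. We use the calculus of \cite{G18,GP}, with test functions
$$
\T:=\{f\in D(\Delta)\cap L^\infty:\ |\nabla f|\in L^\infty,\ \Delta f\in W^{1,2}\cap L^\infty\}.
$$
A \emph{test field} is a finite sum of fields $h\nabla f$ with $h,f\in\T$. We write $v\in D(\Div)$ if $v\in L^2(TX)$ and there is $\Div v\in L^2$ with $\int\varphi\Div v=-\int\la\nabla\varphi,v\ra$ for all $\varphi\in W^{1,2}$. Integrals are taken with respect to $\m$ unless another measure is shown.

A field $v\in L^2(TX)$ has covariant derivative $\nabla v\in L^2(T^{\otimes2}X)$ if the Leibniz rule
\begin{equation}\label{leib}
\nabla\la v,\nabla f\ra=\nabla v(\cdot,\nabla f)+\Hess f(v,\cdot),\qquad f\in\T,
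\end{equation}
holds weakly. Precisely, one asks that for all $f\in\T$ and all test fields $Y$
\begin{equation}\label{weak}
-\int\la v,\nabla f\ra\Div Y=\int\big(\nabla v(Y,\nabla f)+\Hess f(v,Y)\big).
\end{equation}
These fields form a Hilbert space $\WC$ with squared norm $\|v\|_2^2+\|\nabla v\|_2^2$. The closure of the test fields in it is denoted by $\HC$. In the same way, $W^{2,2}$ consists of the functions in $W^{1,2}$ with weak Hessian in $L^2$, and $H^{2,2}$ is the closure of $\T$ in it.

Our aim is to decide when the weak and the strong spaces agree. This is the analogue of the Meyers--Serrin theorem \cite{MS}, and the question goes back to the introduction of these spaces by Gigli \cite{G18}. The distinction matters in practice. The Bochner inequality \cite{G18} and the theory of quasi-continuous representatives \cite{DGP} are established for limits of test fields, whereas passing to weak limits naturally gives only \eqref{weak}; see \cite{H18}.

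For limits of manifolds with two-sided Ricci bounds, the singular set is closed and of codimension four, and one can cut it off; see Honda \cite{H17}. Under a lower bound alone, the trace formula $\Delta=\tr\Hess$ of Honda \cite{H18} and Han \cite{Han} gives $\HC\subset D(\Div)$ and $H^{2,2}=D(\Delta)$. To our knowledge, the equality $\HC=\WC$ was not known even for non-collapsed limits of closed manifolds with Ricci curvature bounded below.

The difficulty lies in the set where the gradients of test functions fail to span the tangent space. This set contains the tips of sharp cones \cite{DN}, it can be dense, and there is no reason for it to consist only of singular points. Away from the boundary, splitting maps bound its Hausdorff dimension by $N-2$. This is exactly the borderline for capacity, so it does not justify a cut-off in $W^{1,2}$.

We avoid estimating the capacity of this set. If $f$ is harmonic, the commutator of $\Delta$ with a field $w$ expresses $\Delta\la w,\nabla f\ra$ through $\nabla w$, $\Div w$ and $\nabla f$ only. Neither the curvature nor the Hessian of $f$ appears. This identity underlies the commutator estimates of Ambrosio--Trevisan \cite{AT}, which extend those of DiPerna--Lions \cite{DL}. We use it to bound, by the local energy of $w$, the capacity of the set where $w$ is large but orthogonal to all gradients. Since that energy is absolutely continuous, the set is polar. An induction on the rank of the gradients then gives the approximation.

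We close the introduction with the known facts used below. Constants $C$ depend on $K$, $N$ and on a bounded region containing the balls considered. Radii are small, and $\Lip_c$ denotes the Lipschitz functions with compact support.

\medskip\noindent{\bf (F1) Local estimates} \cite{DPG,G15,J,MN}.
The space is proper and geodesic, it supports a local $(1,1)$-Poincar\'e inequality, and $\Lip_c$ is dense in $W^{1,2}$. One has $C^{-1}r^N\le\m(B_r(x))\le Cr^N$, and $r^{-N}\m(B_r(x))$ has a limit as $r\to0$ at every $x$. The distributional Laplacian of $q=d(x,\cdot)^2/2$ is a Radon measure, with $\Delta q\le(N+Cq)\m$ near $x$. If $\Delta u$ equals a constant $c$ in $B_r$, then for fixed $\lambda<1$
\begin{equation}\label{ell}
\sup_{B_{\lambda r}}\big(|u|+r|\nabla u|\big)\le C_\lambda\Big(r^{-N}\int_{B_r}|u|+r^2|c|\Big).
\end{equation}
There are cut-off functions $\vartheta\in\T$, compactly supported in $B_r$, with $0\le\vartheta\le1$, $\vartheta=1$ on $B_{\lambda r}$ and $r|\nabla\vartheta|+r^2|\Delta\vartheta|\le C_\lambda$. For $u$ as in \eqref{ell}, $\vartheta u\in\T$.

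\medskip\noindent{\bf (F2) Second order calculus} \cite{G18,GP,Han,DPG}.
The algebra $\T$ is dense in $D(\Delta)$ for the graph norm, and this norm controls $\|\Hess f\|_2$. Every function in the algebra
$$\A:=W^{1,2}\cap L^\infty$$
is a $W^{1,2}$ limit of uniformly bounded test functions. The gradients of test functions generate $L^2(TX)$, which has dimension $N$. For $f,h\in\T$ one has $\tr\Hess f=\Delta f$, and $\la\nabla f,\nabla h\ra\in\A$ with gradient $\Hess f(\nabla h,\cdot)+\Hess h(\nabla f,\cdot)$. For $0\le\vartheta\in\T$,
\begin{equation}\label{boch}
\int\vartheta|\Hess f|^2\le\int\Big(\tfrac12|\nabla f|^2\Delta\vartheta-\vartheta\la\nabla f,\nabla\Delta f\ra-K\vartheta|\nabla f|^2\Big).
\end{equation}

\medskip\noindent{\bf (F3) The Hodge heat flow} \cite[Section 3.6]{G18}.
Let $Y\in D(\Div)$ be bounded. Its Hodge heat flow $Y_t$, $t>0$, lies in $\HC$ and satisfies $\|Y_t\|_\infty\le e^{-Kt}\|Y\|_\infty$. Moreover $Y_t\to Y$ and $\Div Y_t=e^{t\Delta}\Div Y\to\Div Y$ in $L^2$ as $t\to0$.

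\medskip\noindent{\bf (F4) Capacity} \cite{FOT,KL,BPS}.
We identify each $u\in W^{1,2}$ with a Borel quasi-continuous representative, and ``q.e.'' means outside a polar set, that is, a set of capacity zero. For every set $E$,
$$\Capa(E)=\inf\{\|u\|_{W^{1,2}}^2:\ u\ge1\mbox{ q.e. on }E\}.$$
Capacity is countably subadditive and continuous along increasing sequences of sets. An inequality between quasi-continuous functions which holds a.e. on an open set holds q.e. there. Convergence in $W^{1,2}$ implies q.e. convergence along a subsequence. Quasi every point is a Lebesgue point of $u$, and polar sets are $\Hd^{N-1}$-null. If $O$ is open with finite capacity, its equilibrium potential satisfies $0\le e_O\le1$, $e_O=1$ a.e. on $O$ and $\|e_O\|^2_{W^{1,2}}=\Capa(O)$.

\medskip\noindent{\bf (F5) Structure} \cite{DPG,BNS,BPS}.
Let $\mathcal R$ be the set of points with tangent cone $\R^N$. The boundary $\partial X$ is the closure of the set of points having a half-space as a tangent cone. Then $\partial X\cap\mathcal R=\emptyset$, the measure $\Hd^{N-1}$ is locally finite on $\partial X$, and
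$$\Hd^{N-1}\big(X\setminus(\mathcal R\cup\partial X)\big)=0.$$
For $x\in\mathcal R$, $\delta>0$ and all small $r$, there are harmonic functions $u_1,\dots,u_N$ on $B_{4r}(x)$ with $|\nabla u_i|\le C$ and
\begin{equation}\label{split}
\int_{B_{4r}(x)}\big(|\la\nabla u_i,\nabla u_j\ra-\delta_{ij}|+r^2|\Hess u_i|^2\big)\le\delta r^N.
\end{equation}

\medskip\noindent{\bf (F6) Functions of bounded variation} \cite{Mi,BPS,FHK}.
Perimeter measures are concentrated on $\mathcal R$. By the coarea formula, so is the total variation $|Du|$ of every $u\in BV$. If $u\in BV$ is bounded, has compact support and $|Du|\le G\m$ with $G\in L^2$, then $u\in W^{1,2}$.

\section{The main result and outline of the proof}

\begin{Theorem}\label{main}
Let $(X,d,\m)$ be a non-collapsed ${\rm RCD}(K,N)$ space. Then
\begin{equation}\label{char}
\HC=\WC\cap D(\Div).
\end{equation}
If $\partial X=\emptyset$, then
\begin{equation}\label{HW}
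\HC=\WC\qquad\mbox{and}\qquad H^{2,2}=W^{2,2}=D(\Delta).
\end{equation}
\end{Theorem}

Non-collapsed limits of complete manifolds without boundary, with Ricci curvature bounded below, have $\partial X=\emptyset$ by \cite{CC97}. So \eqref{HW} holds for all of them.

In this section we reduce the theorem to two propositions. Let $\mathcal M$ be the span of the fields $a\nabla f$ with $a\in\A$ and $f\in\T$. By (F2), $\mathcal M\subset\HC$. Also $\Div Y=\tr\nabla Y$ for test fields, and therefore
\begin{equation}\label{trace}
\HC\subset D(\Div),\qquad \Div v=\tr\nabla v\quad\mbox{for }v\in\HC.
\end{equation}

By separability, we can fix a family $(g_i)_{i\ge1}$ in $\T$ with the following property:
\begin{equation}\label{dense}
\begin{array}{l}
\mbox{every $f\in\T$ is the limit in $D(\Delta)$ of a sequence}\\
\mbox{of functions $g_i$ with uniformly bounded gradients.}
\end{array}
\end{equation}
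For a $k$-tuple $I$ of indices, let
$$
G_I:=(\la\nabla g_i,\nabla g_j\ra)_{i,j\in I},\qquad J_I:=\det G_I,\qquad U_k:=\bigcup_{|I|=k}\{J_I>0\}.
$$
Here $J_I\in\A$ for $k\ge1$, and we take nonnegative representatives. We set $J_\emptyset=1$. Thus $U_0=X$, the set $U_N$ has full measure, and $U_{N+1}$ is polar.

\begin{Definition}
A function $\chi\in\A$ is \emph{adapted} to $I$ if, for some $\delta>0$, $J_I\ge\delta$ a.e. on $\{\chi\ne0\}$. We denote by $\A_k$ the set of finite sums of functions adapted to $k$-tuples.
\end{Definition}

\begin{Lemma}\label{part}
Let $Q\subset U_k$ be compact and suppose that every $J_I$ is continuous on $Q$. If $\chi\in\A$ vanishes a.e. outside $Q$, then $\chi\in\A_k$.
\end{Lemma}

\begin{proof}
There are $k$-tuples $I_1,\dots,I_n$ and $\delta>0$ with $\max_jJ_{I_j}\ge2\delta$ on $Q$. Fix a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$, and let $\theta_j=\theta(J_{I_j}/\delta)$. The function $\chi\theta_j/\max\{1,\sum_l\theta_l\}$ is adapted to $I_j$, and these functions add up to $\chi$.
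\end{proof}

The first proposition supplies calculus rules for fields which are only weakly differentiable. It is proved in Appendix A.

\begin{Proposition}\label{calc}
\begin{enumerate}
\item[(i)] Let $w\in\WC$ be bounded, $a\in\A$ and $f\in\T$. Then $\la w,\nabla f\ra\in\A$, with gradient given by \eqref{leib}, and $aw\in\WC$ with $\nabla(aw)=\nabla a\otimes w+a\nabla w$. Moreover $|w|^2\in\A$ and $\nabla|w|^2=2\nabla w(\cdot,w)$.
\item[(ii)] Every $v\in\WC$ is a limit in $\WC$ of bounded fields. If $v\in D(\Div)$, they can be chosen in $D(\Div)$.
\item[(iii)] If $\partial X=\emptyset$, every bounded $w\in\WC$ belongs to $D(\Div)$.
\end{enumerate}
\end{Proposition}

Let $\mathcal W$ be the space of bounded fields in $\WC\cap D(\Div)$. It contains $\mathcal M$ and is stable under multiplication by $\A$. The second proposition is the main step, and is proved in Section 3.

\begin{Proposition}\label{key}
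Let $w\in\mathcal W$ and
$$Z:=\{x\in X:\ \la w,\nabla g_i\ra(x)=0\ \mbox{for all }i\}.$$
Then $|w|^2=0$ q.e. on $Z$.
\end{Proposition}

\noindent{\bf Claim.} Propositions \ref{calc} and \ref{key} imply Theorem \ref{main}.

\begin{proof}
We prove the following statement by downward induction on $k$:
$$
\mbox{if $w\in\mathcal W$ and $|w|^2=0$ q.e. on $X\setminus U_k$, then $w\in\HC$.}\eqno(P_k)
$$
Statement $(P_{N+1})$ is trivial, since then $w=0$. Let $0\le k\le N$, assume $(P_{k+1})$, and let $w$ be as in $(P_k)$.

\smallskip\noindent{\bf Step 1.} \emph{Localization.}
Let $\epsilon>0$, let $\theta$ be as in Lemma \ref{part}, and take $\zeta\in\Lip_c$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le1$. Choose an open set $O$ with $\Capa(O)<\epsilon$ which contains the polar set $\{|w|^2\ne0\}\setminus U_k$, and such that $|w|^2$ and all $J_I$ are continuous on $X\setminus O$. The function
$$\chi:=\zeta\,(1-e_O)\,\theta(|w|^2/\epsilon)$$
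vanishes a.e. outside the compact set $(\supp\zeta\cap\{|w|^2\ge\epsilon\})\setminus O$, which lies in $U_k$. By Lemma \ref{part}, $\chi\in\A_k$. Proposition \ref{calc}(i) gives
$$|\nabla(\chi w)|\le C|\nabla w|+|w|+\|w\|_\infty|\nabla e_O|.$$
So the fields $\chi w$ stay bounded in $\WC$ as $\epsilon\to0$ and $\zeta\uparrow1$, and they converge to $w$ in $L^2$. Since $\HC$ is weakly closed, it is enough to show that $\chi w\in\HC$ whenever $\chi$ is adapted to a single $k$-tuple $I$.

\smallskip\noindent{\bf Step 2.} \emph{Projection.}
Suppose that $J_I\ge\delta$ a.e. on $\{\chi\neq0\}$. Put
$$
Y:=\chi\sum_{i,j\in I}(G_I^{-1})_{ij}\la w,\nabla g_j\ra\nabla g_i,\qquad w':=\chi w-Y,
$$
with $Y=0$ if $k=0$. By Cramer's rule the coefficients of $Y$ belong to $\A$. Hence $Y\in\mathcal M$ and $w'\in\mathcal W$.

The field $w'$ vanishes where $\chi=0$ and is orthogonal to $\nabla g_i$ for $i\in I$. For any index $l$, the determinant $J_{(I,l)}$ is $J_I$ times the squared distance from $\nabla g_l$ to the span of these gradients. Therefore
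$$
\delta\,\la w',\nabla g_l\ra^2\le\|w'\|_\infty^2\,J_{(I,l)}
$$
a.e., and hence q.e. It follows that $\la w',\nabla g_l\ra=0$ q.e. on $X\setminus U_{k+1}$ for every $l$. By Proposition \ref{key}, $|w'|^2=0$ q.e. on that set. Now $(P_{k+1})$ gives $w'\in\HC$, so $\chi w\in\HC$. This proves $(P_k)$.

\smallskip\noindent{\bf Step 3.} \emph{Conclusion.}
Statement $(P_0)$ says that $\mathcal W\subset\HC$. With Proposition \ref{calc}(ii) and \eqref{trace} this proves \eqref{char}. If $\partial X=\emptyset$, parts (ii) and (iii) of that proposition give $\WC=\HC$. Finally, if $f\in W^{2,2}$ then $\nabla f\in\WC$ by \cite[Section 3.4]{G18}. Hence $\nabla f\in D(\Div)$, that is, $f\in D(\Delta)$. The inclusions $D(\Delta)\subset H^{2,2}\subset W^{2,2}$ follow from (F2).
\end{proof}

\begin{Remark}\em
Some hypothesis is needed for \eqref{HW}. On a closed half-space, test functions satisfy the Neumann condition. Hence every compactly supported field which is smooth up to the boundary satisfies \eqref{weak}, but it lies in $D(\Div)$ only if it is tangent to the boundary. Formula \eqref{char} says that the divergence is the only obstruction in general.

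In contrast with the two-sided case of \cite{H17}, the argument does not use that $X\setminus U_N$ is polar, and we do not claim that it is. Non-collapsing enters through the trace formula, through (F5) and (F6), and through the conical structure at \emph{every} point (Lemma \ref{cone}). We make no assertion about collapsed spaces or about tensors of higher order.
\end{Remark}

\section{Proof of Proposition \ref{key}}

Fix $w\in\mathcal W$. We may assume $\|w\|_\infty\le1$. Set
$$\mu:=\big(|\nabla w|^2+|\Div w|^2\big)\m.$$
If $g_{i_n}\to f$ as in \eqref{dense}, then \eqref{leib} shows that $\la w,\nabla g_{i_n}\ra\to\la w,\nabla f\ra$ in $W^{1,2}$. Consequently
\begin{equation}\label{vanish}
\la w,\nabla f\ra=0\quad\mbox{q.e. on $Z$, for every }f\in\T.
\end{equation}

\subsection{An identity for the commutator}

The following identity is the weak form of the commutator of $\Delta$ and $w$; compare \cite{AT}.

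\begin{Lemma}\label{comm}
For all $f\in\T$ and $\varphi\in W^{1,2}$,
\begin{equation}\label{commid}
\begin{split}
&\int\big\la\nabla\la w,\nabla f\ra,\nabla\varphi\big\ra-\int\la w,\nabla\varphi\ra\Delta f\\
&\qquad=\int\Big(\nabla w(\nabla\varphi,\nabla f)+\nabla w(\nabla f,\nabla\varphi)-\la\nabla f,\nabla\varphi\ra\Div w\Big).
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
Both sides are continuous in $\varphi\in W^{1,2}$, so we may take $\varphi\in\T$. By \eqref{leib},
\begin{align*}
\big\la\nabla\la w,\nabla f\ra,\nabla\varphi\big\ra&=\nabla w(\nabla\varphi,\nabla f)+\Hess f(w,\nabla\varphi),\\
\big\la\nabla\la w,\nabla\varphi\ra,\nabla f\big\ra&=\nabla w(\nabla f,\nabla\varphi)+\Hess\varphi(w,\nabla f).
\end{align*}
Add these identities and integrate. The left side of the second one has integral $-\int\la w,\nabla\varphi\ra\Delta f$. The two Hessian terms add up to $\la w,\nabla\la\nabla f,\nabla\varphi\ra\ra$, whose integral is $-\int\la\nabla f,\nabla\varphi\ra\Div w$.
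\end{proof}

\subsection{Bound of the capacity}

Fix a bounded set $\Omega$ and $a_0\in(0,1)$.

\begin{Proposition}\label{local}
There is a constant $C_0=C_0(K,N,\Omega,a_0)$ with the following property. Let $x\in\Omega$ be a Lebesgue point of $|w|^2$ with value $a\ge a_0$. Then there is $r(x)>0$ such that
\begin{equation}\label{capest}
\Capa(Z\cap B_r(x))\le C_0\,\mu(B_{4r}(x)),\qquad 0<r<r(x).
\end{equation}
\end{Proposition}

\begin{proof}
All balls are centred at $x$. Let $\epsilon\in(0,1)$ be a small number, to be chosen in terms of $K,N,\Omega,a_0$. Since $\Capa(B_r)\le Cr^{N-2}$, estimate \eqref{capest} holds with constant $C/\epsilon$ when $\mu(B_{4r})\ge\epsilon r^{N-2}$. So we may assume
\begin{equation}\label{small}
\mu(B_{4r})\le\epsilon r^{N-2}.
\end{equation}
By the Lebesgue property and Lemma \ref{cone} of Appendix B, for all small $r$ there is $h\in\T$ with $|\nabla h|\le Cr$ on $B_{4r}$ and
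\begin{equation}\label{choice}
\int_{B_{4r}}\Big(\big(|w|^2-a\big)^2+|\Hess h-{\rm Id}|^2\Big)\le\epsilon r^N.
\end{equation}

\smallskip\noindent{\bf Step 1.} \emph{The field $w$ is close to a harmonic gradient.}
Let $F=\la w,\nabla h\ra$. By \eqref{leib},
$$\nabla F-w=\nabla w(\cdot,\nabla h)+(\Hess h-{\rm Id})(w,\cdot),$$
so $\int_{B_{4r}}|\nabla F-w|^2\le C\epsilon r^N$. Let $f$ be harmonic in $B_{4r}$ with $z:=F-f\in W^{1,2}_0(B_{4r})$. Then
$$
\int|\nabla z|^2=\int\la\nabla F,\nabla z\ra=\int\la\nabla F-w,\nabla z\ra-\int z\Div w.
$$
The Poincar\'e inequality $\|z\|_2\le Cr\|\nabla z\|_2$ and \eqref{small} give $\|\nabla z\|_2^2\le C\epsilon r^N$. Hence
\begin{equation}\label{close}
\int_{B_{4r}}|\nabla f-w|^2\le C\epsilon r^N.
\end{equation}
In particular $\int_{B_{4r}}|\nabla f|^2\le Cr^N$. Applying \eqref{ell} to $f$ minus its mean, we get $|\nabla f|\le C$ on $B_{3r}$.

Multiplying $f$ by a cut-off function, we obtain $f_0\in\T$ with $f_0=f$ on $B_{3r}$. Put $\psi:=\la w,\nabla f_0\ra$. By \eqref{choice} and \eqref{close},
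\begin{equation}\label{psia}
\int_{B_{2r}}(\psi-a)^2\le C\epsilon r^N.
\end{equation}

\smallskip\noindent{\bf Step 2.} \emph{The function $\psi$ is harmonic up to an error controlled by $\mu$.}
Choose $\psi_1\in W^{1,2}_0(B_{2r})$ so that $\psi-\psi_1$ is harmonic in $B_{2r}$. Apply \eqref{commid} to $f_0$ with $\varphi=\psi_1$. Since $\Delta f_0=0$ and $|\nabla f_0|\le C$ on $B_{3r}$, we find
$$
\int|\nabla\psi_1|^2=\int\la\nabla\psi,\nabla\psi_1\ra\le C\mu(B_{2r})^{1/2}\|\nabla\psi_1\|_2.
$$
Therefore
\begin{equation}\label{psi1}
\|\psi_1\|_{W^{1,2}}^2\le C\mu(B_{2r}),\qquad\|\psi_1\|_2^2\le C\epsilon r^N.
\end{equation}
The point is that the errors in \eqref{choice}, which come with no rate, do not enter the first bound.

\smallskip\noindent{\bf Step 3.} \emph{Conclusion.}
By \eqref{psia}, \eqref{psi1} and \eqref{ell}, the harmonic function $\psi-\psi_1-a$ is bounded by $C\sqrt\epsilon$ on $B_r$. Choose $\epsilon$ so that this is at most $a_0/2$. Then $\psi-\psi_1\ge a_0/2$ q.e. on $B_r$. By \eqref{vanish}, $\psi=0$ q.e. on $Z$. So $-2\psi_1/a_0\ge1$ q.e. on $Z\cap B_r$, and \eqref{capest} follows from \eqref{psi1}.
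\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $E$ be the set of points of $Z\cap\Omega$ which are Lebesgue points of $|w|^2$ with value at least $a_0$. By (F4), and since $\Omega$ and $a_0$ are arbitrary, it is enough to show that $E$ is polar.

The fields $\nabla g_i$ generate $L^2(TX)$, so $w=0$ a.e. on $Z$ and $\m(E)=0$. Given $\delta>0$, there is therefore an open set $O\supset E$ with $\mu(O)<\delta$. The sets
$$E_j:=\{x\in E:\ r(x)>1/j,\ B_{4/j}(x)\subset O\}$$
increase to $E$. Let $\{x_l\}$ be a maximal $1/j$-separated subset of $E_j$. The balls $B_{1/j}(x_l)$ cover $E_j$, and the balls $B_{4/j}(x_l)$ have bounded overlap. By \eqref{capest},
$$
\Capa(E_j)\le C_0\sum_l\mu(B_{4/j}(x_l))\le CC_0\,\delta.
$$
Letting $j\to\infty$ and then $\delta\to0$, we obtain $\Capa(E)=0$.
\end{proof}

\section{Appendix A}

Here we prove Proposition \ref{calc}. Nothing in this section depends on Proposition \ref{key}.

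\subsection{Weak derivatives}

Let $\mathcal S$ be the set of $u\in L^1_{loc}$ for which there are $u_n\in W^{1,2}$ with $u_n\to u$ in $L^1_{loc}$ and $\nabla u_n$ convergent in $L^1_{loc}(TX)$. The limit $b$ of the gradients satisfies
\begin{equation}\label{ibp}
\int u\Div Y=-\int\la b,Y\ra
\end{equation}
for $Y=\zeta\nabla f$ with $\zeta\in\Lip_c$ and $f\in\T$. So $b$ is determined by $u$, and we call it $\nabla u$. By approximation, $\mathcal S$ obeys the chain rule for $C^1$ functions of several variables with bounded gradient, and the product rule for bounded factors.

\begin{Lemma}\label{weaklem}
Let $u\in L^2$ and $b\in L^1(TX)+L^2(TX)$. Then \eqref{ibp} holds for all test fields if and only if $u\in\mathcal S$ and $\nabla u=b$. If in addition $b\in L^2(TX)$, these conditions imply $u\in W^{1,2}$.
\end{Lemma}

\begin{proof}
Suppose that $u\in\mathcal S$ and $\nabla u=b$. Multiplying by $\zeta\in\Lip_c$ and letting $\zeta\uparrow1$, we extend \eqref{ibp} to test fields and to $Y=\nabla f$, $f\in\T$. If $b\in L^2$, it extends further to $f\in D(\Delta)$. The choice $f=e^{2t\Delta}u$ then gives $\|\nabla e^{t\Delta}u\|_2\le\|b\|_2$ for all $t>0$, so $u\in W^{1,2}$.

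Conversely, suppose that \eqref{ibp} holds for test fields. By (F2) it holds on $\mathcal M$. Let $Y\in\HC$ be bounded, and let test fields $Y_n$ converge to $Y$ in $\WC$. Choose $F\in C^1_c(\R)$ equal to $1$ on $[0,\|Y\|_\infty^2]$. The fields $F(|Y_n|^2)Y_n$ lie in $\mathcal M$, are uniformly bounded, and converge to $Y$ in $L^2$. Their divergences are bounded pointwise by a constant times $|\nabla Y_n|$, so they converge weakly in $L^2$ to $\Div Y$. Thus \eqref{ibp} holds for $Y$. By (F3), it holds for every bounded $Y\in D(\Div)$.

A continuous linear functional on $L^2\times(L^1(TX)+L^2(TX))$ is given by a pair $(p,Y)$ with $p\in L^2$ and $Y\in L^2(TX)$ bounded. It annihilates the subspace $\{(\varphi,\nabla\varphi):\varphi\in W^{1,2}\}$ exactly when $Y\in D(\Div)$ and $p=\Div Y$. We have just seen that it then annihilates $(u,b)$. By the Hahn--Banach theorem, $(u,b)$ lies in the closure of this subspace.
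\end{proof}

Hence $v\in\WC$ if and only if all the functions $\la v,\nabla f\ra$, $f\in\T$, belong to $\mathcal S$ and satisfy \eqref{leib} for some tensor $\nabla v\in L^2$. For bounded fields the right side of \eqref{leib} is in $L^2$. This proves the assertions on $\la w,\nabla f\ra$ and $aw$ in Proposition \ref{calc}(i).

\subsection{Cut-off functions}

The next lemma propagates the splitting estimate outside a set of small Hausdorff content, in the manner of \cite{BPS}.

\begin{Lemma}\label{null}
$\Hd^{N-1}\big(X\setminus(U_N\cup\partial X)\big)=0$.
\end{Lemma}

\begin{proof}
By (F5) it suffices to treat $\mathcal R\setminus U_N$. Let $x\in\mathcal R$ and let $\delta$ be small. For small $r$, take test functions which agree on $B_{3r}(x)$ with the functions in \eqref{split}. Let $J\in\A$ be the Gram determinant of their gradients. Then
$$\int_{B_{2r}(x)}\big(|J-1|+r^2|\nabla J|^2\big)\le C\delta r^N.$$
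By \eqref{dense}, $J$ is a $W^{1,2}$ limit of functions $J_I$ with $|I|=N$. So $J=0$ q.e. outside $U_N$.

For q.e. $y\in B_r(x)\setminus U_N$, the mean of $J$ on $B_s(y)$ thus tends to $0$ as $s\to0$, while it is at least $1/2$ for $s=r$. With $s_j=2^{-j}r$, the Poincar\'e inequality yields
$$
\frac12\le C\sum_{j\ge0}\Big(s_j^{2-N}\int_{B_{s_j}(y)}|\nabla J|^2\Big)^{1/2}.
$$
Since $\sum_j(s_j/r)^{1/2}<\infty$, some $j$ satisfies $s_j^{N-1}\le Cr\int_{B_{s_j}(y)}|\nabla J|^2$. The Vitali covering lemma now bounds the Hausdorff content:
$$\Hd^{N-1}_\infty(B_r(x)\setminus U_N)\le C\delta r^{N-1}.$$
So $\mathcal R\setminus U_N$ has zero upper $\Hd^{N-1}_\infty$-density at each of its points. By the density theorem \cite[2.10.19]{Fe}, it is $\Hd^{N-1}$-null.
\end{proof}

\begin{Lemma}\label{cut}
For every $\zeta\in\Lip_c$ there are $\chi_n\in\A_N$ such that $|\chi_n|\le|\zeta|$, $\chi_n\to\zeta$ in $L^1$ and $\sup_n\|\nabla\chi_n\|_1<\infty$. Moreover $\nabla\chi_n\to\nabla\zeta$ in $L^1$ on every set at positive distance from $\partial X$, and on all of $X$ if $\partial X=\emptyset$.
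\end{Lemma}

\begin{proof}
Choose an open set $O$ with $\Capa(O)<1/n$ such that all $J_I$ are continuous on $X\setminus O$. Cover $\partial X\cap\supp\zeta$ by open balls centred on this set, with radii $r_j<1/n$ and with $\sum r_j^{N-1}$ bounded independently of $n$. Using Lemma \ref{null}, cover $\supp\zeta\setminus(U_N\cup\partial X)$ by open balls with $r_j<1/n$ and $\sum r_j^{N-1}<1/n$.

Finitely many of these balls $B_{r_j}(x_j)$ cover the compact set $\supp\zeta\setminus(O\cup U_N)$. Taking the maximum over them, set
$$
\eta:=\max_j\min\big\{1,(2-d(x_j,\cdot)/r_j)_+\big\},\qquad\chi_n:=\zeta(1-e_O)(1-\eta),
$$
with $\eta=0$ if no ball is needed. By Lemma \ref{part}, $\chi_n\in\A_N$. The $j$-th ball contributes at most $Cr_j^N$ to $\|\eta\|_1$ and at most $Cr_j^{N-1}$ to $\|\nabla\eta\|_1$, in both cases only within $B_{2r_j}(x_j)$. Since also $e_O\to0$ in $W^{1,2}$, the assertions follow.
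\end{proof}

\subsection{The norm of a weakly differentiable field}

\begin{Lemma}\label{norm}
Let $v\in\WC$ and $F\in C^1_c(\R)$. Then $a:=F(|v|^2)$ belongs to $W^{1,2}_{loc}$, and its gradient is $b:=2F'(|v|^2)\nabla v(\cdot,v)\in L^2(TX)$.
\end{Lemma}

\begin{proof}
{\bf Step 1.} Let $\chi$ be adapted to an $N$-tuple $I$. Put $G=G_I$ and $u=(\la v,\nabla g_i\ra)_{i\in I}$. On $\{\chi\ne0\}$ the fields $\nabla g_i$, $i\in I$, form a basis. So there
$$v=\sum_{i\in I}c_i\nabla g_i\quad\mbox{with }c=G^{-1}u,\qquad|v|^2=u\cdot G^{-1}u.$$
On the same set $G$ stays in a compact set of positive definite matrices. Let $\kappa$ be a smooth function, compactly supported in the positive definite cone and equal to $1$ near that compact set. Then $\Phi(G,u)=\kappa(G)F(u\cdot G^{-1}u)$ is a $C^1_c$ function of $(G,u)$, and $\chi a=\chi\Phi(G,u)$.

The entries of $G$ and $u$ lie in $\mathcal S$, so $\chi a\in\mathcal S$. By \eqref{leib} and (F2), on $\{\chi\ne0\}$ we have
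$$
2\sum_ic_i\nabla u_i-\sum_{i,j}c_ic_j\nabla G_{ij}=2\nabla v(\cdot,v),
$$
since the Hessian terms cancel. The chain rule and Lemma \ref{weaklem} give
\begin{equation}\label{prod}
\chi a\in W^{1,2},\qquad\nabla(\chi a)=\chi b+a\nabla\chi.
\end{equation}
By linearity, \eqref{prod} holds for all $\chi\in\A_N$.

\smallskip\noindent{\bf Step 2.} Let $\zeta\in\Lip_c$ and apply \eqref{prod} to the functions $\chi_n$ of Lemma \ref{cut}. The total variation on open sets is lower semicontinuous under $L^1$ convergence. Hence $\zeta a\in BV$, and
$$|D(\zeta a)|\le|\zeta b+a\nabla\zeta|\,\m$$
on $X\setminus\partial X$. By (F5) and (F6), $|D(\zeta a)|$ does not charge $\partial X$. So the inequality holds on $X$, and $\zeta a\in W^{1,2}$ by (F6). Finally, \eqref{prod} shows that $\nabla a=b$ a.e. on each set $\{\chi_n\ne0\}$. As $n$ and $\zeta$ vary, these sets cover almost all of $X$.
\end{proof}

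\begin{proof}[Proof of Proposition \ref{calc}]
(i) Only the assertion on $|w|^2$ remains. Apply Lemma \ref{norm} with $F(s)=s$ on $[0,\|w\|^2_\infty]$, and note that $|w|^2$ and its gradient are in $L^2$.

(ii) Let $F\in C^1_c(\R)$ equal $1$ on $[0,1]$. Put $a_L=F(|v|^2/L^2)$ and $v_L=a_Lv$, which is bounded. For $u=\la v,\nabla f\ra$ we can write $a_Lu=a_L\beta(u)$, where $\beta\in C^1_c(\R)$ is the identity on a large interval. The rules in $\mathcal S$ then show that $v_L\in\WC$, with
$$
\nabla v_L=a_L\nabla v+\nabla a_L\otimes v,\qquad|\nabla a_L|\,|v|\le C|\nabla v|\,1_{\{|v|\ge L\}}.
$$
Thus $v_L\to v$ in $\WC$ as $L\to\infty$. If $v\in D(\Div)$, we test $\Div v$ with $a_L\zeta$, $\zeta\in\Lip_c$. This gives $\Div v_L=a_L\Div v+\la\nabla a_L,v\ra\in L^2$.

(iii) Let $\zeta\in\Lip_c$ and take $\chi_n$ from Lemma \ref{cut}. Expanding $w$ in the bases $(\nabla g_i)_{i\in I}$ as above, we see that $\chi_nw\in\mathcal M$. This field has compact support, so its divergence has integral zero. By \eqref{trace},
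$$\int\big(\chi_n\tr\nabla w+\la\nabla\chi_n,w\ra\big)=0.$$
Since $\partial X=\emptyset$, we have $\nabla\chi_n\to\nabla\zeta$ in $L^1$. As $w$ is bounded, the same identity holds with $\zeta$ in place of $\chi_n$. By the density of $\Lip_c$ in $W^{1,2}$, $w\in D(\Div)$.
\end{proof}

\section{Appendix B}

The following smoothing of the squared distance goes back to Cheeger--Colding \cite{CC96}. We give the proof in the form needed here.

\begin{Lemma}\label{cone}
Let $x\in X$. For all small $r$ there is $h_r\in\T$ with $|\nabla h_r|\le Cr$ on $B_{4r}(x)$ and
$$\int_{B_{4r}(x)}|\Hess h_r-{\rm Id}|^2=o(r^N)\qquad\mbox{as }r\to0.$$
\end{Lemma}

\begin{proof}
Write $\rho=d(x,\cdot)$, $q=\rho^2/2$ and $\tau=\Delta q-N\m$. Let $\beta\ge0$ be smooth on $[0,\infty)$, compactly supported and equal to $1$ on $[0,8]$. Since $|\nabla\rho|=1$ a.e.,
$$
\int\beta(\rho/r)\,d\tau=-\int\Big(\frac\rho r\,\beta'(\rho/r)+N\beta(\rho/r)\Big).
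$$
By the existence of the volume density at $x$, the right side divided by $r^N$ converges to a multiple of $\int_0^\infty(s^N\beta(s))'\,ds=0$. Since $\tau\le Cq\,\m$ near $x$, it follows that
\begin{equation}\label{tau}
|\tau|(B_{8r})=o(r^N).
\end{equation}

Let $h$ solve $\Delta h=N$ in $B_{8r}$ with $h-q\in W^{1,2}_0(B_{8r})$. The maximum principle with bounded right-hand side gives $|h|\le Cr^2$. By \eqref{ell}, $|\nabla h|\le Cr$ on $B_{7r}$. For $\varphi\in\Lip_c$ supported in $B_{8r}$,
$$
\Big|\int\la\nabla(h-q),\nabla\varphi\ra\Big|=\Big|\int\varphi\,d\tau\Big|\le\|\varphi\|_\infty\,|\tau|(B_{8r}).
$$
The bound extends to $\varphi=h-q$ by approximation. With \eqref{tau} it gives
\begin{equation}\label{hq}
\int_{B_{8r}}|\nabla h-\nabla q|^2=o(r^{N+2}).
\end{equation}

Let $h_r\in\T$ agree with $h$ on $B_{6r}$. Let $\vartheta$ be a cut-off function as in (F1), equal to $1$ on $B_{4r}$ and supported in $B_{5r}$. We use \eqref{boch}, then \eqref{hq} together with $|\nabla q|^2=2q$, and finally \eqref{tau}:
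\begin{align*}
\int\vartheta|\Hess h_r|^2&\le\frac12\int|\nabla h|^2\Delta\vartheta+Cr^{N+2}\\
&=\int q\,\Delta\vartheta+o(r^N)=N\int\vartheta+o(r^N).
\end{align*}
On $B_{5r}$ we have $\tr\Hess h_r=N$, so $|\Hess h_r-{\rm Id}|^2=|\Hess h_r|^2-N$ there. The lemma follows.
\end{proof}

\end{document}
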